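\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\restriction}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Special non-Hausdorff gaps from one Cohen real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodulin-Nadzieja and Chodounsk\'y proved that adding $\om_1$ Cohen reals
produces a left-oriented non-Hausdorff gap whose inverse is special but not
left-oriented. We give a short, self-contained proof in which the gap is
defined by an explicit formula. It also shows that one Cohen real suffices,
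over any ground model.
\end{abstract}

\maketitle

\section{Introduction}

Write $A\sub^* B$ when all but finitely many elements of $A$ belong to $B$.
Hausdorff's gap in $(\mathcal P(\om),\sub^*)$ satisfies a combinatorial
condition which prevents it from being filled in any extension preserving
$\om_1$. Gaps which cannot be filled in this way are called \emph{special},
and Scheepers \cite{scheepers} asked whether Hausdorff's condition accounts
for all of them.

\begin{question}\label{motivation}
Is every special $(\om_1,\om_1)$-gap equivalent to a gap satisfying
Hausdorff's condition?
\end{question}

The answer is positive under the P-ideal dichotomy \cite{abraham}.
Hirschorn \cite{hirschorn} obtained a counterexample from uncountably many
random reals. Borodulin-Nadzieja and Chodounsk\'y \cite{BC} then studied the
intermediate class of \emph{left-oriented} gaps (see Section~\ref{prelim} for
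the definitions), and separated all three classes by one example.

\begin{thm}[{\cite[Theorem 41]{BC}}]\label{original}
After adding $\om_1$ Cohen reals, there is a gap
$(L_\alpha,R_\alpha)_{\alpha<\om_1}$ with the following properties:
\begin{enumerate}
\item it is left-oriented and not Hausdorff;
\item the inverse gap $(R_\alpha,L_\alpha)_{\alpha<\om_1}$ is special and not
left-oriented.
\end{enumerate}
\end{thm}

Their proof adds the gap by a poset of finite approximations. This poset is
identified with the forcing for $\om_1$ Cohen reals by means of
pseudo-projections and Koppelberg's characterization of Cohen algebras. The
negative assertions come from a $\Delta$-system refinement followed by two
amalgamations, the second involving arbitrarily many conditions. The same
paper also obtains special non-Hausdorff gaps by adding one Cohen real to a
model of $\mathsf{MA}_{\om_1}(\sigma\text{-centered})$, using theorems of
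Roitman and Spasojevi\'c.

We prove Theorem~\ref{original} without any of these tools, and in a stronger
form.

\begin{thm}\label{main}
Let $c$ be a Cohen real over an arbitrary model $V$ of $\mathsf{ZFC}$. In
$V[c]$ there is a gap $(L_\alpha,R_\alpha)_{\alpha<\om_1}$ satisfying
\textup{(1)} and \textup{(2)} of Theorem~\ref{original}. Moreover, the tower
$(L_\alpha)_{\alpha<\om_1}$ is not Hausdorff and the tower
$(R_\alpha)_{\alpha<\om_1}$ is Suslin.
\end{thm}

An extension by $\om_1$ Cohen reals is an extension of an intermediate model
by one Cohen real, so Theorem~\ref{original} follows.

The gap is built in $\om\times\om$, one column at a time. For $\alpha<\beta$
we need a point of $L_\alpha\cap R_\beta$. The idea is to withhold this point
if, in the columns built so far, $\alpha$ looks like a smaller ordinal which
already has one. In Section~\ref{construction} we turn this rule into a
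formula, whose parameter is an increasing sequence of integers. In
Section~\ref{cohen} we take the sequence to be generic, and a single density
argument gives all the negative assertions.

Several ingredients are borrowed. The finite sets of Lemma~\ref{sets} are the
balls of a subadditive function like Todor\v{c}evi\'c's $\rho$. The use of such
a structure to define a Hausdorff gap, or together with a Cohen real to define
a Suslin tree, is well known; see \cite[Chapter 3]{walks} and Velleman's work
on morasses \cite{velleman1,velleman2}. Our density argument resembles
capturing in construction schemes, which yields destructible gaps \cite{LT} and
can be obtained from $\om_1$ Cohen reals \cite{KL}. From \cite{BC} we take the
plan of making the right half Suslin and of refuting Hausdorff's condition with
many copies of one ordinal below another. What we add is the rule described
above, which makes these copies available without amalgamating conditions.

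\section{Preliminaries on gaps and towers}\label{prelim}

We use the terminology of \cite{BC}, identifying $\om\times\om$ with $\om$.
A \emph{tower} is a strictly $\sub^*$-increasing sequence of length $\om_1$.
Two towers with $L_\alpha\cap R_\alpha=\emptyset$ for all $\alpha$ form a
\emph{gap} $(L_\alpha,R_\alpha)_{\alpha<\om_1}$ if no set $C$ makes all the
sets $L_\alpha\setminus C$ and $R_\alpha\cap C$ finite. For $X\sub\om_1$
consider the following conditions.
\begin{itemize}
\item[(H)] For all $\beta\in X$ and all finite $s$, only finitely many
$\alpha\in X\cap\beta$ satisfy $L_\alpha\cap R_\beta\sub s$.
\item[(O)] $L_\alpha\cap R_\beta\neq\emptyset$ for all $\alpha<\beta$ in $X$.
\item[(K)] $(L_\alpha\cap R_\beta)\cup(L_\beta\cap R_\alpha)\neq\emptyset$ for
all $\alpha<\beta$ in $X$.
\end{itemize}

\begin{defi}
A gap is \emph{Hausdorff}, \emph{left-oriented} or \emph{special} if (H), (O)
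or (K), respectively, holds on some uncountable set. A tower
$(T_\alpha)_{\alpha<\om_1}$ is \emph{Hausdorff} if (H), with
$T_\alpha\setminus T_\beta$ in place of $L_\alpha\cap R_\beta$, holds on some
uncountable set. It is \emph{Suslin} if every uncountable set contains
$\alpha<\beta$ with $T_\alpha\sub T_\beta$.
\end{defi}

Note that (O) implies (K), and that (K) is symmetric in the two halves. The
next two statements are standard. We include the proofs for completeness.

\begin{fact}\label{is-gap}
Suppose that $L_\alpha\cap R_\alpha=\emptyset$, $L_\alpha\sub^* L_\beta$ and
$R_\alpha\sub^* R_\beta$ for $\alpha<\beta<\om_1$, and that \textup{(K)} holds
on $\om_1$. Then the maps $\alpha\mapsto L_\alpha$ and
$\alpha\mapsto R_\alpha$ are injective, and $(L_\alpha,R_\alpha)_{\alpha\in S}$
is a gap for some uncountable $S\sub\om_1$.
\end{fact}

\begin{proof}
If $L_\alpha=L_\beta$ or $R_\alpha=R_\beta$, then both intersections in (K) are
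empty. This gives injectivity. A set has only countably many finite
modifications, so both sequences are strictly $\sub^*$-increasing on some
uncountable $S$. If $L_\alpha\setminus C$ and $R_\alpha\cap C$ were finite for
all $\alpha\in S$, there would be $\alpha<\beta$ with
$L_\alpha\setminus C=L_\beta\setminus C$ and $R_\alpha\cap C=R_\beta\cap C$.
Again both intersections in (K) would be empty.
\end{proof}

\begin{lem}\label{sets}
There are finite sets $F_k(\alpha)$, for $k<\om$ and $\alpha<\om_1$, such that
\begin{itemize}
\item[(F1)] $\{\alpha\}=F_0(\alpha)\sub F_1(\alpha)\sub\cdots$ and
$\bigcup_k F_k(\alpha)=\alpha+1$;
\item[(F2)] if $\alpha\in F_k(\beta)$, then
$F_k(\alpha)=F_k(\beta)\cap(\alpha+1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F_k(0)=\{0\}$. Given $\beta>0$, choose $\beta_0\leq\beta_1\leq\cdots$ with
$\bigcup_i(\beta_i+1)=\beta$, and integers $0<k_0<k_1<\cdots$ with
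$\beta_i\in F_{k_{i+1}}(\beta_{i+1})$. Put
\[ F_k(\beta)=\{\beta\}\cup\bigcup\{F_k(\beta_i)\colon k_i\leq k\}. \]
Then (F1) is clear. By the inductive hypothesis,
$F_k(\beta_i)\sub F_k(\beta_{i+1})$ when $k_{i+1}\leq k$. Hence $F_k(\beta)$ is
either $\{\beta\}$ or $\{\beta\}\cup F_k(\beta_i)$ for a single $i$, and (F2)
is inherited from $\beta_i$.
\end{proof}

\section{Basic construction}\label{construction}

In this section $c\in\om^\om$ is any strictly increasing sequence with
$c(0)=0$. Put
\[ E_n(\alpha)=F_{c(n)}(\alpha), \qquad
   z_n(\xi)=\bigl(n,|E_{n+1}(\xi)|\bigr). \]
The sets $E_n(\alpha)$ also satisfy (F1) and (F2). By (F2), for
$\xi\in E_{n+1}(\alpha)$ the point $z_n(\xi)$ records the position of $\xi$ in
$E_{n+1}(\alpha)$. In particular, $z_n$ is injective on each $E_{n+1}(\alpha)$.

We define finite sets $L^n_\alpha,R^n_\alpha\sub\{n\}\times\om$ by recursion on
$n$, for all $\alpha<\om_1$ at once. At step $n$ write $\xi\sim_n\eta$ if
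$L^m_\xi=L^m_\eta$ and $R^m_\xi=R^m_\eta$ for all $m<n$, and let
\begin{align*}
U_n(\alpha)&=\{\xi<\om_1\colon \xi\sim_n\eta
   \text{ for some }\eta\in E_n(\alpha)\text{ with }\eta\leq\xi\},\\
L^n_\alpha&=z_n\bigl[E_{n+1}(\alpha)\cap U_n(\alpha)\bigr],\\
R^n_\alpha&=z_n\bigl[E_{n+1}(\alpha)\setminus U_n(\alpha)\bigr].
\end{align*}
Finally, put $L_\alpha=\bigcup_n L^n_\alpha$ and
$R_\alpha=\bigcup_n R^n_\alpha$. These two sets are disjoint, by the
injectivity of $z_n$ on $E_{n+1}(\alpha)$.

\begin{lem}\label{increasing}
If $\alpha\in E_n(\beta)$, then $L^m_\alpha\sub L^m_\beta$ and
$R^m_\alpha\sub R^m_\beta$ for all $m\geq n$. Hence $L_\alpha\sub^* L_\beta$
and $R_\alpha\sub^* R_\beta$ whenever $\alpha<\beta$.
\end{lem}

\begin{proof}
Let $m\geq n$. Since $E_m(\alpha)=E_m(\beta)\cap(\alpha+1)$, the sets
$U_m(\alpha)$ and $U_m(\beta)$ have the same elements $\xi\leq\alpha$. It
remains to note that $E_{m+1}(\alpha)=E_{m+1}(\beta)\cap(\alpha+1)$.
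\end{proof}

\begin{lem}\label{oriented}
$L_\alpha\cap R_\beta\neq\emptyset$ whenever $\alpha<\beta$.
\end{lem}

\begin{proof}
Fix $\beta$. We show by induction on $n$ that for each
$\alpha\in E_n(\beta)\cap\beta$ there is $m<n$ with
$L^m_\alpha\cap R^m_\beta\neq\emptyset$. For $n=0$ there is no such $\alpha$.

Let $\alpha\in E_{n+1}(\beta)\cap\beta$. As $\alpha\in U_n(\alpha)$, we have
$z_n(\alpha)\in L^n_\alpha$. If $\alpha\notin U_n(\beta)$, then also
$z_n(\alpha)\in R^n_\beta$. Otherwise $\alpha\sim_n\eta$ for some
$\eta\in E_n(\beta)$ with $\eta\leq\alpha<\beta$. The inductive hypothesis
gives $m<n$ with $L^m_\eta\cap R^m_\beta\neq\emptyset$, and
$L^m_\eta=L^m_\alpha$.
\end{proof}

Thus Fact~\ref{is-gap} applies, and every choice of $c$ yields a left-oriented
gap.

\begin{remark}
With $E_n(\alpha)$ in place of $U_n(\alpha)$, the same formulas give a
Hausdorff gap: $L_\alpha$ then meets $R_\beta$ in column $n$ for every
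$\alpha\in E_{n+1}(\beta)\setminus E_n(\beta)$. Enlarging $E_n(\beta)$ to
$U_n(\beta)$ withholds points which are not needed for (O).
\end{remark}

The following relation makes precise what we mean by a copy of an ordinal:
\[ \alpha\prec_n\gamma \quad\text{if}\quad
   \alpha<\gamma,\ \ \alpha\sim_n\gamma\ \text{ and }\
   U_n(\gamma)\sub U_n(\alpha). \]
Its existence is an instance of Dickson's lemma for tuples of ordinals.

\begin{lem}\label{copies}
For each $n$, every uncountable $X\sub\om_1$ contains a pair
$\alpha\prec_n\gamma$.
\end{lem}

\begin{proof}
The relation $\sim_n$ has countably many classes. So there are
$\gamma_0<\gamma_1<\cdots$ in $X$ such that the sets
$E_n(\gamma_j)=\{\eta^0_j<\dots<\eta^\ell_j\}$ have the same size and the
$\sim_n$-class of $\eta^i_j$ depends only on $i$. Every infinite sequence of
ordinals has a non-decreasing subsequence, so we may assume that
$\eta^i_0\leq\eta^i_1$ for all $i\leq\ell$. Now
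$\gamma_0=\eta^\ell_0\sim_n\eta^\ell_1=\gamma_1$, and if $\eta^i_1$ witnesses
$\xi\in U_n(\gamma_1)$, then $\eta^i_0$ witnesses $\xi\in U_n(\gamma_0)$.
\end{proof}

\section{Structure of the gap after adding one Cohen real}\label{cohen}

Fix the sets $F_k(\alpha)$ in $V$. We present Cohen forcing as the countable
set of finite strictly increasing sequences of integers which begin with $0$,
ordered by extension. Let $c$ be the generic sequence, and carry out the
construction in $V[c]$.

The columns $m<n$, the sets $U_n(\alpha)$, and hence the relation $\prec_n$,
are computed from $c(0),\dots,c(n)$ alone. So every condition $p$ of length
$n+1$ determines a relation $\prec_p$ in $V$, which equals $\prec_n$ if
$p\sub c$. In $V$, Lemma~\ref{copies} holds for $\prec_p$: apply it to any
infinite increasing sequence extending $p$.

\begin{prop}\label{key}
In $V[c]$, for every uncountable $X\sub\om_1$ there are $\alpha<\beta$ in $X$
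and infinitely many $\gamma\in X$ such that $\alpha<\gamma<\beta$,
\[ R_\alpha\sub R_\gamma \qquad\text{and}\qquad
   L_\gamma\sub L_\alpha\cup L_\beta. \]
\end{prop}

\begin{proof}
The forcing is countable, so a single condition in the generic filter forces
uncountably many ordinals into $X$. We may therefore assume that $X\in V$.

Work in $V$. By Lemma~\ref{copies}, for each condition $p$ only countably many
elements of $X$ have no $\prec_p$-successor in $X$. Since there are countably
many conditions, we can choose one $\alpha\in X$ and, for every $p$, an ordinal
$\gamma_p\in X$ with $\alpha\prec_p\gamma_p$. Take $\beta\in X$ above all the
$\gamma_p$.

For every $p$ and all large $k$ we have $\gamma_p\in F_k(\beta)$, and
$p^\frown k$ is a condition extending $p$. By genericity there are infinitely
many $n$ such that $\gamma=\gamma_{c\rest(n+1)}$ belongs to $E_{n+1}(\beta)$.
All but finitely many of these $n$ satisfy $\alpha\in E_n(\beta)$. Fix such an
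$n$ and its $\gamma$. Then $\alpha\prec_n\gamma$, and (F1) and (F2) give
$E_n(\alpha)\sub E_n(\beta)$ and $\alpha\in E_{n+1}(\gamma)$. Consequently,
\[ U_n(\gamma)\sub U_n(\alpha)\sub U_n(\beta), \qquad
   E_{n+1}(\alpha)\sub E_{n+1}(\gamma)\sub E_{n+1}(\beta). \]
We check the required inclusions in each column $m$.
\begin{itemize}
\item If $m<n$, then $R^m_\alpha=R^m_\gamma$ and $L^m_\gamma=L^m_\alpha$,
because $\alpha\sim_n\gamma$.
\item If $m=n$, then $R^n_\alpha\sub R^n_\gamma$ and
$L^n_\gamma\sub L^n_\beta$, by the displayed inclusions.
\item If $m>n$, then $R^m_\alpha\sub R^m_\gamma$ and
$L^m_\gamma\sub L^m_\beta$, by Lemma~\ref{increasing}.
\end{itemize}
Finally, no $\gamma$ arises from infinitely many $n$. Otherwise
$\alpha\sim_n\gamma$ for arbitrarily large $n$, so $L_\alpha=L_\gamma$,
contrary to Fact~\ref{is-gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{increasing} and~\ref{oriented} and Fact~\ref{is-gap}, there is
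an uncountable $S$ such that $(L_\alpha,R_\alpha)_{\alpha\in S}$ is a gap
satisfying (O). So this gap is left-oriented and its inverse is special.

Let $X\sub S$ be uncountable, and take $\alpha$, $\beta$ and infinitely many
$\gamma$ as in Proposition~\ref{key}. For each of these $\gamma$,
\[ L_\gamma\cap R_\beta\sub L_\gamma\setminus L_\beta
   \sub L_\alpha\setminus L_\beta. \]
The last set is finite and does not depend on $\gamma$. Hence (H) fails on $X$,
both for the gap and for its left half. Also $\alpha<\gamma$ and
$R_\alpha\sub R_\gamma$, so $R_\alpha\cap L_\gamma=\emptyset$. As $X$ was
arbitrary, the right half is Suslin and the inverse gap is not left-oriented.
It remains to enumerate $S$ increasingly.
\end{proof}

A small change gives another gap which was obtained from $\om_1$ Cohen reals in
\cite[Example 40]{BC}.

\begin{cor}
In $V[c]$ there is a special gap both of whose halves are Suslin. In
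particular, neither this gap nor its inverse is left-oriented.
\end{cor}

\begin{proof}
After the construction is finished, interchange $L^n_\alpha$ and $R^n_\alpha$
for all $\alpha$ whenever $c(n+1)$ is odd. Call the resulting sets $L'_\alpha$
and $R'_\alpha$. Disjointness, Lemma~\ref{increasing} and (K) are unaffected,
so Fact~\ref{is-gap} gives a special gap.

In the proof of Proposition~\ref{key} any large $k$ will do, so we can
prescribe the parity of $c(n+1)$. Both sets attached to $\alpha$ agree with
those attached to $\gamma$ in the columns below $n$, and are contained in them
in the columns above $n$. Since $R^n_\alpha\sub R^n_\gamma$, we get
$R'_\alpha\sub R'_\gamma$ if $c(n+1)$ is even, and $L'_\alpha\sub L'_\gamma$ if
it is odd.
\end{proof}

\section{Questions}

Some hypothesis is needed in Theorem~\ref{main}, and $\mathsf{CH}$ is not
enough, since it is consistent with $\mathsf{CH}$ that all gaps are Hausdorff
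\cite{abraham}. A Cohen real also adds a gap which is not special. We do not
know whether the existence of such a gap already gives a negative answer to
Question~\ref{motivation}.

\begin{prob}
If some gap is not special, must there be a special gap which is not Hausdorff?
\end{prob}

\end{document}
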